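# A short proof that compressible subalgebras are AFD-repellent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a compressible subalgebra of a tracial W\*-algebra $M$. Popa proved that ${}_NL^2M_Q$ has a non-zero coarse part for every AFD subalgebra $N\subset M$, and that it is coarse when $N$ is also quasi-regular. We obtain both statements by approximating a single projection, the one onto the complement of the coarse part, and passing to the limit in two elementary inequalities. Popa's examples of ergodic inclusions that are not AFD-ergodic follow from the first inequality alone.

## 0. Introduction

Let $(M,\tau)$ be a tracial W\*-algebra and $Q\subset M$ a W\*-subalgebra. We say that unitaries $u_1,\dots,u_n\in M$ *$\varepsilon$-compress* $Q$ if the map
$$
\Delta:Q\to M,\qquad \Delta(b)=\frac1n\sum_{j=1}^n u_jbu_j^*-\tau(b)1,
$$
has completely bounded norm at most $\varepsilon$. The inclusion is *compressible* if such unitaries exist for every $\varepsilon>0$. Popa introduced this notion in [P25] and verified it whenever $Q$ is free from some diffuse subalgebra of a II$_1$ factor $M$. His main result is the following.

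**0.1. Theorem** ([P25]). *Let $Q$ and $N$ be W\*-subalgebras of a tracial W\*-algebra $M$, with $Q$ compressible and $N$ approximately finite dimensional (AFD).*

$1^\circ$ *The coarse part of ${}_NL^2M_Q$ is non-zero.*

$2^\circ$ *If $N$ is quasi-regular in $M$, then the whole bimodule ${}_NL^2M_Q$ is coarse.*

His principal application concerns Kadison's problem. In the language of [P19], an inclusion of factors $\mathcal M\subset\mathcal M_1$ is *ergodic* if $\mathcal M'\cap\mathcal M_1=\mathbb C$. It is *AFD-ergodic* if $N'\cap\mathcal M_1=\mathcal Z(N)$ for some AFD subalgebra $N\subset\mathcal M$. It is *MASA-ergodic*, respectively *$R$-ergodic*, if $N$ can be chosen abelian, respectively a hyperfinite II$_1$ factor. Ergodic inclusions that are not AFD-ergodic were obtained from free group factors in [GP98]. Compressibility gives many more.

**0.2. Theorem** ([P25]). *Let $Q\subset M$ be an ergodic compressible inclusion of* II$_1$ *factors, with basic construction $M_1=\langle M,e_Q\rangle$. For every Hilbert space $\mathcal H_0\ne0$, the inclusion $M\overline\otimes\mathcal B(\mathcal H_0)\subset M_1\overline\otimes\mathcal B(\mathcal H_0)$ is ergodic and is not AFD-ergodic. Hence it is neither MASA-ergodic nor $R$-ergodic.*

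The proof of Theorem 0.1 in [P25] starts from the Effros–Lance theorem [EL77] on weak coarseness. It constructs a normal conditional expectation $N\vee Q^{op}\to N$ by a Cauchy net argument, and extracts a coarse sub-bimodule from the support of that expectation. For part $2^\circ$, it decomposes quasi-normalizing elements in terms of partial isometries that intertwine finite index subalgebras of corners of $N$, and compares the coarse parts over these subalgebras.

The proof below needs none of these steps. Let $p$ be the projection onto the complement of the coarse part. We choose contractions $X_\alpha\in N\otimes Q^{op}$ that converge to $p$ on $L^2M$ while $\|X_\alpha\|_2\to0$. Applying the definition of compressibility to $X_\alpha$ gives
$$
\frac1n\sum_{j=1}^n\|p(u_j)\|_2^2\le\varepsilon ,
$$
which proves $1^\circ$. A Cauchy–Schwarz estimate in $L^1M$, applied to the same net, shows that the quasi-normalizer of $N$ preserves the coarse part. In the quasi-regular case each term in the sum therefore equals $\|p(1)\|_2^2$, and $2^\circ$ follows.

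Several ideas are borrowed. The use of Kaplansky approximation together with compressing unitaries comes from [P25], as does the role of quasi-normalizer invariance (Lemma 2.7 there). The first inequality is a quantitative form of the classical fact that states at distance less than $2$ are not disjoint (cf. [GK60], and [KSW08] for a related result on completely positive maps). Separating a bimodule from the coarse one by elements of the algebraic tensor product is a device used by Hayes [H18], following Voiculescu [V96]. The vectors $\eta_i$ in Lemma 2.2 are a module basis in the spirit of [PP86].

Section 1 contains the definitions and the construction of the net. Section 2 proves the two inequalities and deduces the theorems. Section 3 records two by-products. The proofs use only textbook facts on von Neumann algebras, for which we refer to [T79] and [AP17].

## 1. Approximating the non-coarse projection

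Subalgebras are unital, bimodules are normal Hilbert bimodules, and no separability is assumed. For algebras, $\otimes$ denotes the algebraic tensor product. An element $X=\sum_l a_l\otimes b_l^{op}$ of $N\otimes Q^{op}$ acts on an $N$–$Q$ bimodule by $X\cdot\xi=\sum_l a_l\xi b_l$. We write $N\vee Q^{op}$ for the von Neumann algebra generated by this action.

**1.1. Definitions.** $1^\circ$ Definition 1.1 of [P25] asks that the average of each contraction $y\in Q\otimes\mathbb M_K(\mathbb C)$ be within $\varepsilon$ of *some* scalar matrix. Applying $\tau\otimes\mathrm{id}$ shows that this matrix is within $\varepsilon$ of $(\tau\otimes\mathrm{id})(y)$, so $\|\Delta\|_{cb}\le2\varepsilon$. Thus our definition of compressibility agrees with that one.

$2^\circ$ A W\*-algebra $N$ is *AFD* if each finite subset can be approximated arbitrarily well, in the $\sigma$-strong\* topology, by elements of one finite dimensional \*-subalgebra. The subalgebras are not required to be nested.

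$3^\circ$ The *quasi-normalizer* of $N\subset M$ consists of those $x\in M$ for which $\mathrm{sp}\,NxN$ is finitely generated as a left and as a right $N$-module. If it is weakly dense in $M$, then $N$ is *quasi-regular*. We only use that each such $x$ satisfies $Nx\subset\sum_{i=1}^kx_iN$ for some $x_1,\dots,x_k\in M$.

**1.2. The coarse part.** An $N$–$Q$ bimodule is *coarse* if it embeds in a direct sum of copies of $L^2N\overline\otimes L^2Q$. For instance, let $\mathcal H$ be a left $N$-module. Then $\mathcal H\overline\otimes L^2Q$, with $a(\xi\otimes\eta)b=a\xi\otimes\eta b$, is coarse, because $\mathcal H$ embeds in a multiple of $L^2N$.

The *coarse part* $\mathcal K^{co}$ of a bimodule $\mathcal K$ is the sum of a maximal orthogonal family of coarse sub-bimodules. Equivalently,
$$
\mathcal K^{co}=\overline{\mathrm{sp}}\,\{\operatorname{ran}S\mid S:L^2N\overline\otimes L^2Q\to\mathcal K\text{ bounded and bimodular}\}.\tag{1.2.1}
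$$
Indeed, the inclusion $\subset$ is clear. Let $p$ be the projection onto $\mathcal K\ominus\mathcal K^{co}$. If some $pS$ were non-zero, its polar decomposition would give a non-zero coarse sub-bimodule of $p\mathcal K$, contradicting maximality.

By (1.2.1), every bounded bimodular operator on $\mathcal K$ preserves $\mathcal K^{co}$. The bicommutant theorem therefore gives $p\in N\vee Q^{op}$.

**1.3. Lemma.** *Let $\mathcal H$ be an $N$–$Q$ bimodule with $N$ AFD, and let $p$ be the projection onto $\mathcal H\ominus\mathcal H^{co}$. There is a net of contractions $X_\alpha\in F_\alpha\otimes Q^{op}$, with $F_\alpha\subset N$ finite dimensional \*-subalgebras, such that in the strong operator topology*
$$
X_\alpha\to p\ \text{ on }\mathcal H,\qquad X_\alpha\to0\ \text{ on }\mathcal H\overline\otimes L^2Q .
$$

*Proof.* Apply 1.2 to $\mathcal K=\mathcal H\oplus(\mathcal H\overline\otimes L^2Q)$. It shows that $Z=p\oplus0$ belongs to $N\vee Q^{op}\subset\mathcal B(\mathcal K)$. The rest is Kaplansky's density argument.

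The operator $Z$ is a strong limit of finite sums $\sum_la_l\otimes b_l^{op}$ with $a_l,b_l$ self-adjoint. Approximating the $a_l$, we get self-adjoint elements $Y_\alpha\in F_\alpha\otimes Q^{op}$ with $Y_\alpha\to Z$ strongly. Put $X_\alpha=f(Y_\alpha)$, where
$$
f(t)=\frac{2t}{1+t^2}=(t+i)^{-1}+(t-i)^{-1}.
$$
Then $X_\alpha$ is a contraction in the C\*-algebra $F_\alpha\otimes Q^{op}$. The resolvent identity gives $X_\alpha\to f(Z)=Z$ strongly. $\square$

## 2. Two inequalities and the proofs of the theorems

The first inequality says that compressing unitaries move every vector, on average, close to the coarse part. Here $N$ need not be tracial.

**2.1. Proposition.** *Suppose that $u_1,\dots,u_n\in\mathcal U(M)$ $\varepsilon$-compress $Q$. Let $\mathcal H$ be an $N$–$M$ bimodule with $N$ AFD, and let $p$ be the projection onto the complement of the coarse part of ${}_N\mathcal H_Q$. Then every unit vector $\xi\in\mathcal H$ satisfies*
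$$
\frac1n\sum_{j=1}^n\|p(\xi u_j)\|^2\le\varepsilon .
$$
*In particular, if $\varepsilon<1$ and $\mathcal H\neq0$, then ${}_N\mathcal H_Q$ has a non-zero coarse part.*

*Proof.* Let $X=\sum_la_l\otimes b_l^{op}$ be a contraction in $F\otimes Q^{op}$, with $F\subset N$ finite dimensional. The algebra $F^{op}$ embeds in a matrix algebra, and passing to opposite algebras preserves norms. Since $\|\Delta\|_{cb}\le\varepsilon$, the element
$$
X'=\sum_la_l\otimes\Delta(b_l)^{op}
$$
has norm at most $\varepsilon$ in the C\*-algebra $F\otimes M^{op}$. This C\*-algebra is represented on $\mathcal H$, so
$$
\Big|\frac1n\sum_{j=1}^n\langle X\cdot(\xi u_j),\xi u_j\rangle-\langle X\cdot(\xi\otimes1),\xi\otimes1\rangle\Big|
=|\langle X'\cdot\xi,\xi\rangle|\le\varepsilon.\tag{2.1.1}
$$
Take $X=X_\alpha$ from Lemma 1.3 and pass to the limit. $\square$

The second inequality, (2.2.3) below, involves a module basis whose elements may be unbounded. Estimating in $L^1M$ makes this harmless.

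**2.2. Lemma.** *Let $N,Q\subset M$ be W\*-subalgebras with $N$ AFD, and let $\mathcal H={}_NL^2M_Q$. If $x,x_1,\dots,x_k\in M$ satisfy $Nx\subset\sum_ix_iN$, then $x\mathcal H^{co}\subset\mathcal H^{co}$.*

*Proof.* For $X\in N\otimes Q^{op}$, let $\|X\|_2$ be the norm of $X\cdot(1\otimes1)$ in $L^2N\overline\otimes L^2Q$. By (1.2.1), it suffices to show that $x\xi\in\mathcal H^{co}$ when $\xi=S(c\otimes d)$, with $S$ bounded and bimodular, $c\in N$ and $d\in Q$. With $C=\|S\|\|c\|\|d\|$, such a vector satisfies
$$
\|X\cdot\xi\|_2\le C\|X\|_2,\qquad X\in N\otimes Q^{op}.\tag{2.2.1}
$$

Consider the bounded right $N$-modular map
$$
T:(L^2N)^{\oplus k}\to L^2M,\qquad T(\zeta_1,\dots,\zeta_k)=\sum_ix_i\zeta_i .
$$
In its polar decomposition $T=V|T|$, we have $|T|\in\mathbb M_k(N)$, and the components $V_i:L^2N\to L^2M$ of $V$ are right $N$-modular contractions. Put $\eta_i=V_i(1)$ and $\phi_i(a)=V_i^*(ax)$ for $a\in N$.

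By hypothesis $ax\in T(N^{\oplus k})$. Since $V^*T=|T|$, each linear map $\phi_i$ takes values in $N$. Since $VV^*T=T$, we have
$$
ax=\sum_{i=1}^k\eta_i\phi_i(a),\qquad\text{with}\quad\|\eta_i\|_2\le1,\quad\|\phi_i(a)\|_2\le\|x\|\|a\|_2.\tag{2.2.2}
$$

Hence, for $X=\sum_la_l\otimes b_l^{op}$, the following identity holds in $L^1M$:
$$
X\cdot(x\xi)=\sum_{i,l}\eta_i\phi_i(a_l)\xi b_l=\sum_{i=1}^k\eta_i\,\big((\phi_i\otimes\mathrm{id})(X)\cdot\xi\big).
$$
The Cauchy–Schwarz inequality $\|\eta\zeta\|_1\le\|\eta\|_2\|\zeta\|_2$, together with (2.2.1) and (2.2.2), gives
$$
\|X\cdot(x\xi)\|_1\le C\sum_{i=1}^k\|(\phi_i\otimes\mathrm{id})(X)\|_2\le kC\|x\|\,\|X\|_2.\tag{2.2.3}
$$
Take $X=X_\alpha$ from Lemma 1.3. Then $\|X_\alpha\|_2\to0$, while $X_\alpha\cdot(x\xi)\to p(x\xi)$ in $L^2M$ and hence in $L^1M$. Thus $p(x\xi)=0$. $\square$

**2.3. Proof of Theorem 0.1.** Part $1^\circ$ is Proposition 2.1 for $\mathcal H=L^2M$.

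For $2^\circ$, note that $\{x\in M\mid x\mathcal H^{co}\subset\mathcal H^{co}\}$ is weakly closed. By Lemma 2.2 it contains the quasi-normalizer of $N$, so it equals $M$. Thus $p$ commutes with left multiplication by $M$. Given $\varepsilon>0$, choose $u_1,\dots,u_n$ that $\varepsilon$-compress $Q$. Proposition 2.1 with $\xi=1$ gives
$$
\|p(1)\|_2^2=\frac1n\sum_j\|u_j\,p(1)\|_2^2=\frac1n\sum_j\|p(u_j)\|_2^2\le\varepsilon .
$$
Hence $p(1)=0$. Then $p(x)=x\,p(1)=0$ for all $x\in M$, so $p=0$. $\square$

**2.4. Proof of Theorem 0.2.** Let $\mathcal M=M\overline\otimes\mathcal B(\mathcal H_0)$ and $\mathcal M_1=M_1\overline\otimes\mathcal B(\mathcal H_0)$ act on the $\mathcal M$–$M$ bimodule $\mathcal H=L^2M\overline\otimes\mathcal H_0$. Then $\mathcal M'=M^{op}$ and $\mathcal M_1=(Q^{op})'$. So $\mathcal M'\cap\mathcal M_1=(Q'\cap M)^{op}=\mathbb C$.

Let $N\subset\mathcal M$ be AFD. By Proposition 2.1, ${}_N\mathcal H_Q$ has a non-zero coarse part. The restriction of $N\vee Q^{op}$ to that part is a non-zero normal quotient of $N\overline\otimes Q^{op}$. This tensor product has no type I summand, because $Q$ is of type II$_1$. Thus $N\vee Q^{op}$ is not of type I, and neither is its commutant $N'\cap\mathcal M_1$ (see [T79, Chapter V] for these two facts on types). In particular, $N'\cap\mathcal M_1\ne\mathcal Z(N)$. $\square$

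## 3. Further remarks

The proof of Lemma 1.3 applies to any self-adjoint $Z\in N\vee Q^{op}\subset\mathcal B(\mathcal K)$ with spectrum in $\{-1,0,1\}$, since then $f(Z)=Z$. So the bound in (2.1.1) holds with any such $Z$ in place of $X$. Two choices are of interest.

**3.1. A single average suffices.** Taking $Z=(2p-1)\oplus(-1)$ improves the bound in Proposition 2.1 to $\varepsilon/2$. Theorem 0.1.$1^\circ$ and Theorem 0.2 therefore hold as soon as one finite family of unitaries satisfies $\|\Delta\|_{cb}<2$. Every family satisfies $\|\Delta\|_{cb}\le2$, so any improvement on the trivial bound is enough.

**3.2. Copies of the coarse bimodule.** Let $Q\subset M$ be compressible, $N\subset M$ AFD, and $\mathcal H=L^2M$. Consider the map that restricts $N\vee Q^{op}\subset\mathcal B(\mathcal K)$ to $\mathcal H$. Its kernel is generated by a central projection $Z=0\oplus z$. By (2.1.1), $\|z(\xi\otimes1)\|^2\le\varepsilon$ for every unit vector $\xi\in\mathcal H$ and every $\varepsilon>0$. As $z$ commutes with $Q^{op}$, it follows that $z=0$.

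The restriction map is thus faithful, and so all of $L^2N\overline\otimes L^2Q$ embeds in a multiple of ${}_NL^2M_Q$. A multiple cannot be avoided in general. For example, let $N=M$ be the hyperfinite II$_1$ factor and $Q\simeq\mathbb M_2(\mathbb C)$. Averaging over the identity and the three Pauli matrices shows that $Q$ is compressible. But $L^2N\overline\otimes L^2Q$ has left $N$-dimension $4$, while $L^2M$ has left $N$-dimension $1$.

## References

[AP17] C. Anantharaman, S. Popa: "An introduction to II$_1$ factors", book draft.

[EL77] E. Effros, C. Lance: *Tensor products of operator algebras*, Adv. Math. **25** (1977), 1–34.

[GP98] L. Ge, S. Popa: *On some decomposition properties for factors of type* II$_1$, Duke Math. J. **94** (1998), 79–101.

[GK60] J. Glimm, R. V. Kadison: *Unitary operators in C\*-algebras*, Pacific J. Math. **10** (1960), 547–556.

[H18] B. Hayes: *1-bounded entropy and regularity problems in von Neumann algebras*, Int. Math. Res. Not. (2018), no. 1, 57–137 (arXiv:1505.06682).

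[KSW08] D. Kretschmann, D. Schlingemann, R. F. Werner: *A continuity theorem for Stinespring's dilation*, J. Funct. Anal. **255** (2008), 1889–1904 (arXiv:0710.2495).

[PP86] M. Pimsner, S. Popa: *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. **19** (1986), 57–106.

[P19] S. Popa: *On ergodic embeddings of factors*, Comm. Math. Phys. **384** (2021), 971–996 (arXiv:1910.06923).

[P25] S. Popa: *Compressible subalgebras in* II$_1$ *factors*, arXiv:2510.17076.

[T79] M. Takesaki: "Theory of operator algebras I", Springer-Verlag, New York, 1979.

[V96] D. Voiculescu: *The analogues of entropy and of Fisher's information measure in free probability theory III: the absence of Cartan subalgebras*, Geom. Funct. Anal. **6** (1996), 172–199.
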